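\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ch}{ch}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{Self-maps of rank two Lie groups and the $e$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Maruyama and \=Oshima on the homotopy groups of the spaces of self-maps of $\SU(3)$, $\Sp(2)$ and $G_2$. The main tool is one congruence for an $e$-invariant, obtained from exterior powers of the standard representation.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $\map_*(G,G)$ its space of pointed self-maps, based at the constant map. Then $\pi_n\map_*(G,G)=[\Sigma^nG,G]$. For $n\ge1$ this is also the $n$-th homotopy group of the space of pointed self-equivalences of $G$, and it contains the Samelson products which govern the gauge groups of $G$-bundles over $S^{n+1}$.

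Maruyama and \=Oshima \cite{MO} determined these groups for $\SU(3)$ and $\Sp(2)$ when $1\le n\le 8$, and for $G_2$ when $n=1$. The computation was continued in \cite{OO}. The starting point is the list of homotopy groups of $G$ due to Mimura and Toda \cite{MT} and Mimura \cite{M}. The difficulty lies in the boundary maps and the extensions in the exact sequences given by the cells of $G$. In \cite{MO} these are settled one at a time, with Toda brackets, the cohomotopy groups in \cite{KMNST}, a theorem of Hamanaka and Kono \cite{HK2}, and several lemmas of \cite{MS}.

We start from the same homotopy groups and exact sequences, but need none of these further tools. There are three changes.

(i) One congruence (Proposition \ref{cong}) solves the extension problems for $\SU(3)$ at $n=3,5,7$, and for $\Sp(2)$ at $n=7$ at both primes $2$ and $3$. For $\SU(3)$ each case supplies the input for the next.

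(ii) The last non-split extension, for $\SU(3)$ at $n=8$, is read off from a stable group of order four. Here and in (i), the vanishing of the two most delicate boundary maps comes out as a consequence and needs no separate proof.

(iii) For $G_2$ we collapse the $6$-skeleton of the source. This does not change the group, and the top cell of the quotient splits off.

The use of $K$-theory in this subject is not new. The closest work is that of Hamanaka and Kono \cite{HK1,HK2} and of Hamanaka, Kaji and Kono \cite{HKK}, who study Samelson products in $\SU(3)$ and $\Sp(2)$ by unstable $K$-theory; see \cite{FH} for a recent development. That method computes groups of maps into looped Stiefel manifolds, a step which we avoid. Our invariant is a form of Adams' $e$-invariant \cite{A}. The idea of constraining it by operations which annihilate the $K$-theory of $G$ is familiar from work on James numbers \cite{W} and on $v_1$-periodic homotopy \cite{BD,B}. The few arguments retained from \cite{MO} are marked where they occur.

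We prove the following two theorems of \cite{MO}. The summand $\bZ_8$ for $\SU(3)$ at $n=5$ is due to \cite{HK2}, and it is proved here as well.

\begin{theorem}\label{main1}
For $1\le n\le8$ the groups $\pi_n\map_*(G,G)$ are as follows.
\[
\begin{array}{|c|c|c|}\hline
n&G=\SU(3)&G=\Sp(2)\\ \hline
1&\bZ_3^2&\bZ_2^2\\
2&\bZ\oplus\bZ_2\oplus\bZ_3\oplus\bZ_5&\bZ_2^3\\
3&\bZ_4\oplus\bZ_8\oplus\bZ_3^2&\bZ_2\oplus\bZ_4\oplus\bZ_8\oplus\bZ_5\\
4&\bZ_4\oplus\bZ_3^2\oplus\bZ_5&\bZ\oplus\bZ_2\oplus\bZ_{16}\oplus\bZ_3\oplus\bZ_5\oplus\bZ_7\\
5&\bZ_2\oplus\bZ_8\oplus\bZ_3^3\oplus\bZ_5&\bZ_2^3\\
6&\bZ_2\oplus\bZ_4^2\oplus\bZ_3^2\oplus\bZ_7&\bZ_2^4\\
7&\bZ_4\oplus\bZ_8\oplus\bZ_3^2\oplus\bZ_9\oplus\bZ_5^2&\bZ_2\oplus\bZ_8\oplus\bZ_{32}\oplus\bZ_9\oplus\bZ_5^3\oplus\bZ_7\\
8&\bZ_2\oplus\bZ_4\oplus\bZ_8\oplus\bZ_3^2\oplus\bZ_9\oplus\bZ_7&\bZ_2^3\oplus\bZ_8\oplus\bZ_9\oplus\bZ_5\oplus\bZ_7\\ \hline
\end{array}
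\]
\end{theorem}

\begin{theorem}\label{main2}
$\pi_1\map_*(G_2,G_2)\cong\bZ_2\oplus\bZ_2$.
\end{theorem}

\section{Preliminaries}

Elements of homotopy groups of spheres are named as in \cite{T}, and $\pi_k^s$ is the stable $k$-stem. We use the following facts from \cite{T}, in which $\nu$, $\sigma$ and $\sigma'$ are $2$-primary.
\begin{itemize}
\item $\pi_{m+3}(S^m)=\bZ_{24}$ for $m\ge5$, and $\eta_m\nu_{m+1}=\nu_m\eta_{m+3}=0$ for $m\ge6$.
\item $\pi_{m+6}(S^m)=\bZ_2\{\nu_m^2\}\cong\pi_6^s$ for $m\ge5$.
\item $\pi_{11}(S^7)=\pi_{12}(S^7)=0$, and $0\ne\sigma'\eta_{14}\in\pi_{15}(S^7)=\bZ_2^3$.
\item $\Sigma^\infty\sigma'=2\sigma$, and $\pi_8^s=\bZ_2^2\{\bar\nu,\varepsilon\}$ with $\sigma\eta=\bar\nu+\varepsilon$.
\end{itemize}
The complex $e$-invariant $e_{\mathbb C}$ takes generators of $\pi_3^s$ and $\pi_7^s$ to elements of orders $12$ and $240$ in $\bQ/\bZ$ \cite[\S7]{A}. Finally, the top cell of each of our three Lie groups is attached by a stably trivial map \cite{BS}.

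\subsection{Two exact sequences}
Until Section 5, $G$ is $\SU(3)$ or $\Sp(2)$, and $\pi_k$ means $\pi_k(G)$. We have a bundle $S^3\xrightarrow{i}G\xrightarrow{p}S^d$ and a cell structure
\[
G=Q\cup_\phi e^{d+3},\qquad Q=S^3\cup_\chi e^d .
\]
For $\SU(3)$, $d=5$ and $\chi=\eta_3$. For $\Sp(2)$, $d=7$ and $\chi=\omega$ generates $\pi_6(S^3)=\bZ_{12}$; for $n\ge2$ the $2$-primary part of $\Sigma^n\omega$ is $\pm2\nu_{n+3}$. We often omit suspensions from the notation for $\chi$, $\eta$ and $\omega$. The letter $q$ denotes a collapse onto a top cell.

Put $B_n=[\Sigma^nQ,G]$. As in \cite{MO}, we work with the exact sequences
\begin{gather}
B_{n+1}\xrightarrow{(\Sigma^{n+1}\phi)^*}\pi_{n+d+3}\longrightarrow[\Sigma^nG,G]\longrightarrow B_n\xrightarrow{(\Sigma^n\phi)^*}\pi_{n+d+2},\label{top}\\
\pi_{n+4}\xrightarrow{\chi^*}\pi_{n+d}\xrightarrow{q^*}B_n\longrightarrow\pi_{n+3}\xrightarrow{\chi^*}\pi_{n+d-1},\label{two}
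\end{gather}
and with the following splitting.

\begin{lemma}\label{split}
Let $n\ge3$ if $G=\SU(3)$, and $n\ge2$ if $G=\Sp(2)$. Then $\Sigma^n\phi=0$, and hence $[\Sigma^nG,G]\cong\pi_{n+d+3}\oplus B_n$.
\end{lemma}

\begin{proof}
We know that $\phi$ is stably trivial. For $\SU(3)$ the group $\pi_{10}(\Sigma^3Q)$ is stable by Freudenthal's theorem. For $\Sp(2)$ the Blakers--Massey theorem gives $\pi_k(\Sigma^2Q,S^5)\cong\pi_k(S^9)$ for $k=11,12$. These two groups and $\pi_{11}(S^5)$ are stable, so stabilization is injective on $\pi_{11}(\Sigma^2Q)$ by the five lemma.
\end{proof}

\subsection{The $e$-invariant}
We attach to $G$ a reduced $K$-theory $\cK$, two numbers $\tau$ and $\kappa$, and a function $P$:
\[
\begin{array}{|c|c|c|c|c|}\hline
G&\cK&\tau&\kappa&P(j)\\ \hline
\SU(3)&\text{complex}&1/2&1&3^j-3\cdot2^j+3\\
\Sp(2)&\text{quaternionic}&1/6&2&3^j-4\cdot2^j+5\\ \hline
\end{array}
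\]
The Chern character of a quaternionic class means that of its underlying complex class. By Bott periodicity, $\ch$ maps $\cK(S^4)$ and $\cK(S^{d+1})$ isomorphically onto $\bZ$ and $\kappa\bZ$, and $\cK(S^{d+4})=0$. In particular $\ch$ is injective on $\cK(\Sigma G)$.

The standard representation of $G$, used as a clutching function, defines $x\in\cK(\Sigma G)$. Its Chern classes generate $H^4(\Sigma G)$ and $H^{d+1}(\Sigma G)$. On a suspension $\ch_r=\pm c_r/(r-1)!$. Thus, for suitable generators $u,u'$ of these two groups,
\[
\ch x=y:=u+\tau u' ,
\]
and $\ch\cK(\Sigma Q)$ has basis $y,\kappa u'$. We keep the names $u,u',y$ for the suspensions of these classes.

Let $X$ be a finite suspension whose cells, apart from the base point, have even dimension greater than $d$. For $\Sp(2)$ we allow only the dimensions $10$ and $14$. Then $\cK(\Sigma X)=0$. So if $C_f$ is the mapping cone of $f\colon X\to G$, the class $x$ extends to some $\tilde x\in\cK(\Sigma C_f)$, unique modulo the image of $\cK(\Sigma^2X)$. Since $H^*(G)$ is generated in odd degrees, $f$ is zero in reduced cohomology. The even cohomology of $\Sigma C_f$ above degree $d+1$ is therefore $\widetilde H^*(\Sigma^2X)$. Write $\ch\tilde x=y+v$ with $v\in\widetilde H^*(\Sigma^2X;\bQ)$, and set
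\[
e(f)=[v]\in\widetilde H^*(\Sigma^2X;\bQ)/\ch\cK(\Sigma^2X).
\]
This is natural in $X$. Naturality for the two inclusions and the pinch map $X\to X\vee X$ shows that $e$ is a homomorphism.

For a sphere $X$, the invariant lies in $\bQ/\bZ$, except on $\pi_{14}(\Sp(2))$, where it lies in $\bQ/2\bZ$. Now take $X=\Sigma^nQ$, with $n=3,5,7$ for $\SU(3)$ and $n=7$ for $\Sp(2)$. By periodicity $\ch\cK(\Sigma^2X)$ has basis $y,\kappa u'$, so for $f\in B_n$ we can write
\[
e(f)=ay+bu',\qquad a\in\bQ/\bZ,\quad b\in\bQ/\kappa\bZ .
\]
Naturality gives
\begin{equation}\label{nat}
a=e(f|_{S^{n+3}}),\qquad e(q^*\beta)=e(\beta)u'\quad(\beta\in\pi_{n+d}).
\end{equation}

\begin{prop}\label{cong}
Let $2k=n+3$ and $2m=n+d$. Every $f\in B_n$ satisfies
\[
P(m)\,b+\tau\big(P(m)-P(k)\big)\,a=0\quad\text{in }\bQ/\kappa\bZ .
\]
\end{prop}

\begin{proof}
Products vanish on a suspension, so Newton's formula becomes $\psi^r=(-1)^{r-1}r\lambda^r$ there. Hence $\lambda^r$ multiplies the component of $\ch$ in degree $2j+2$ by $(-1)^{r-1}r^j$. Consider the complex class
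\[
\lambda^3\tilde x+3\lambda^2\tilde x+3\tilde x\quad\text{for }\SU(3),\qquad
\lambda^3\tilde x+4\lambda^2\tilde x+5\tilde x\quad\text{for }\Sp(2).
\]
In the second case it underlies a quaternionic class, because $\lambda^3\tilde x$ is quaternionic, $\lambda^2\tilde x$ is real, and twice a real class is quaternionic. In both cases we obtain $\xi\in\cK(\Sigma C_f)$ whose Chern character in degree $2j+2$ is $P(j)$ times that of $\tilde x$.

The function $P$ vanishes at $j=1$ and $j=(d-1)/2$. So $\xi|_{\Sigma G}$ has zero Chern character and is zero. Thus $\xi$ comes from $\cK(\Sigma^2X)$. Writing $v=ay+bu'$ with $a,b$ rational, we find that
\[
P(k)au+P(m)(\tau a+b)u'=P(k)a\,y+\Big(P(m)b+\tau\big(P(m)-P(k)\big)a\Big)u'
\]
belongs to $\bZ y\oplus\kappa\bZ u'$.
\end{proof}

We need one initial value of $e$. By \cite{MT}, $\pi_d\cong\bZ$ has a generator $\alpha$ such that $p\circ\alpha$ has degree $2$ for $\SU(3)$ and degree $12$ for $\Sp(2)$.

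\begin{lemma}\label{start}
We have $e(\alpha\circ\eta)=1/2$ for $\SU(3)$, and $e(\alpha\circ\omega)=\pm1/3$ for $\Sp(2)$.
\end{lemma}

\begin{proof}
There is a map $\Sigma^{d-3}Q\to C_{\alpha\circ\chi}$ which is $\alpha$ on the bottom cell and has degree one on the cone cell. The pull-back of $\tilde x$ has Chern character $\delta u\pm e(\alpha\circ\chi)u'$ modulo $\bZ u'$, where $\delta=\pm\tau\deg(p\circ\alpha)$ is $\pm1$ or $\pm2$, respectively. The Chern character of any complex class on $\Sigma^{d-2}Q$ lies in $\bZ y\oplus\bZ u'$. Hence $e(\alpha\circ\chi)=\pm\delta\tau$ in $\bQ/\bZ$.
\end{proof}

\section{$\pi_n\map_*(\SU(3),\SU(3))$}

The groups $\pi_k=\pi_k(\SU(3))$ are given in \cite{MT}:
\[
\begin{array}{|c|ccccccccc|}\hline
k&4&5&6&7&8&9&10&11&12\\ \hline
\pi_k&0&\bZ&\bZ_6&0&\bZ_{12}&\bZ_3&\bZ_{30}&\bZ_4&\bZ_{60}\\ \hline
\end{array}
\]
\[
\begin{array}{|c|cccc|}\hline
k&13&14&15&16\\ \hline
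\pi_k&\bZ_6&\bZ_{84}\oplus\bZ_2&\bZ_{36}&\bZ_{252}\oplus\bZ_6\\ \hline
\end{array}
\]
By the same paper, $\pi_{11}$ has a generator $[\nu_5^2]$ such that
\begin{equation}\label{gen}
2[\nu_5^2]=i_*\varepsilon_3,\qquad [\nu_5^2]\circ\nu_{11}\ \text{has order }4 .
\end{equation}

At an odd prime the product of $i$ and $\alpha$ is an equivalence $S^3\times S^5\to\SU(3)$. There $[\Sigma^nG,G]$ is the localization of $\pi_{n+3}\oplus\pi_{n+5}\oplus\pi_{n+8}$, which agrees with Theorem \ref{main1}. \emph{For the rest of this section all groups are localized at $2$.} We shall obtain the following values.
\[
\begin{array}{|c|cccccccc|}\hline
n&1&2&3&4&5&6&7&8\\ \hline
B_n&0&\bZ_{(2)}&\bZ_8&0&\bZ_8&\bZ_4&\bZ_8&\bZ_8\\ \hline
\end{array}
\]
They imply the $\SU(3)$ column of Theorem \ref{main1}. For $n\ge3$ apply Lemma \ref{split}. For $n=1,2$ use \eqref{top}: as $\pi_9=0$ and $\Sigma^3\phi=0$, it gives $[\Sigma G,G]=0$ and a short exact sequence $0\to\bZ_2\to[\Sigma^2G,G]\to\bZ_{(2)}\to0$, which splits.

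\subsection{$B_n$ for $n=1,2,4,6$}
Lemma \ref{start} shows that $\alpha\circ\eta$ generates $\pi_6=\bZ_2$ and that $e$ is injective on $\pi_6$. Then \eqref{two} gives $B_1=0$, $B_2\cong\bZ_{(2)}$ and $B_4=0$.

Composition with $\nu_{11}$ is injective on $\pi_{11}$ by \eqref{gen}, while $\eta_{10}\nu_{11}=0$. As observed in \cite{MO}, it follows that
\begin{equation}\label{eta10}
\pi_{10}\circ\eta=0 .
\end{equation}
Hence $B_6\cong\pi_{11}=\bZ_4$.

\subsection{$B_n$ for $n=3,5,7$}

\begin{prop}\label{odd}
For $n=3,5,7$ we have $B_n\cong\bZ_8$, and both $q^*$ and $e$ are injective on $\pi_{n+5}$.
\end{prop}

\begin{proof}
The values of $P$ at $3,4,5,6$ are $6,36,150,540$. So for $n=3,5,7$ Proposition \ref{cong} reads
\[
36b+15a=0,\qquad150b+57a=0,\qquad540b+195a=0 .
\]
We take the three cases in order. In each, $e$ is injective on $\pi_{n+3}$, by \S3.1 or by the preceding case. A generator of $\pi_{n+3}$ extends to some $f\in B_n$, by $\pi_7=\pi_9=0$ and \eqref{eta10}. By \eqref{nat}, the coordinate $a$ of $e(f)$ has order $2,4,2$, respectively. The coefficient of $a$ is odd, and that of $b$ is an odd multiple of $4,2,4$, respectively. Therefore $b$ has order $8$.

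On the other hand $|B_n|\le|\pi_{n+3}|\,|\pi_{n+5}|=8$ by \eqref{two}. So $B_n=\bZ_8\{f\}$, the map $q^*$ is injective, and $e$ is injective on $B_n$. By \eqref{nat}, $e$ is injective on $\pi_{n+5}$.
\end{proof}

\subsection{$B_8$}
The injectivity of $q^*$ on $\pi_{12}$ says that $\pi_{11}\circ\eta=0$. Thus \eqref{two} becomes
\[
\bZ_2=\pi_{13}\xrightarrow{q^*}B_8\longrightarrow\pi_{11}=\bZ_4\longrightarrow0 .
\]
To prove $B_8\cong\bZ_8$ it is enough to find a nonzero element of $q^*\pi_{13}$ which is divisible by $2$ in $B_8$.

We first claim that the stable group $\{\Sigma^9Q,S^6\}$ is $\bZ_4$. The Spanier--Whitehead dual of $Q$ is $\Sigma^{-8}Q$, so this group is isomorphic to $\pi_{11}^s(Q)$. The exact sequence
\[
\pi_7^s\xrightarrow{\eta}\pi_8^s\longrightarrow\pi_{11}^s(Q)\longrightarrow\pi_6^s
\]
shows that $\pi_{11}^s(Q)$ has order at most $4$ and that the image of $\varepsilon$ in it is nonzero. Since $\SU(3)$ retracts stably onto $Q$, this image is divisible by $2$ by \eqref{gen}. This proves the claim.

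Following \cite{MO}, we use the bundle $\SU(3)\to G_2\xrightarrow{\hat p}S^6$. It gives an exact sequence
\[
[\Sigma^9Q,G_2]\xrightarrow{\hat p_*}[\Sigma^9Q,S^6]\xrightarrow{\partial}B_8 .
\]
By \cite{M}, $\pi_{12}(G_2)=0$ and $\hat p_*\pi_{14}(G_2)$ is generated by $\bar\nu_6+\varepsilon_6$. Hence $\ker\partial$ is generated by $q^*(\bar\nu_6+\varepsilon_6)$. This element is stably $q^*(\sigma\eta)$, which is zero. So every element of $\ker\partial$ is stably trivial.

As $\nu_6^2\eta_{12}=0$, we can extend $\nu_6^2$ to a map $g\colon\Sigma^9Q\to S^6$. Its stable class restricts to the generator of $\pi_6^s$, and so generates $\bZ_4$. Thus $2g$ is stably nontrivial, and $2\partial g\ne0$. Moreover $2g\in q^*\pi_{14}(S^6)$ because $2\nu_6^2=0$, so $2\partial g\in q^*\pi_{13}$. This is the required element.

\section{$\pi_n\map_*(\Sp(2),\Sp(2))$}

We now work integrally. The groups $\pi_k=\pi_k(\Sp(2))$ are given in \cite{MT}:
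\[
\begin{array}{|c|ccccccccc|}\hline
k&4&5&6&7&8&9&10&11&12\\ \hline
\pi_k&\bZ_2&\bZ_2&0&\bZ&0&0&\bZ_{120}&\bZ_2&\bZ_2^2\\ \hline
\end{array}
\]
\[
\begin{array}{|c|cccccc|}\hline
k&13&14&15&16&17&18\\ \hline
\pi_k&\bZ_4\oplus\bZ_2&\bZ_{1680}&\bZ_2&\bZ_2^2&\bZ_{40}&\bZ_{2520}\oplus\bZ_2\\ \hline
\end{array}
\]
We also take the following generators from \cite{MT}, where $[\beta]$ denotes an element with $p_*[\beta]=\beta$. The $2$-components of $\pi_4,\pi_{10},\pi_{14},\pi_{15}$ are generated by $i_*\eta_3$, $[\nu_7]$, $[2\sigma']$, $[\sigma'\eta_{14}]$, and $[\nu_7]\circ\nu_{10}$ generates the summand $\bZ_4$ of $\pi_{13}$.

We shall obtain the following values.
\[
\begin{array}{|c|cccccccc|}\hline
n&1&2&3&4&5&6&7&8\\ \hline
B_n&\bZ_2&\bZ_2&\bZ_{40}&\bZ\oplus\bZ_2&\bZ_2^2&\bZ_2^2&\bZ_2\oplus\bZ_{32}\oplus\bZ_9\oplus\bZ_5^2\oplus\bZ_7&\bZ_2^2\\ \hline
\end{array}
\]
By Lemma \ref{split} they give the $\Sp(2)$ column of Theorem \ref{main1} for $n\ge2$. The case $n=1$ is completed in \S4.3.

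\subsection{$B_n$ for $n\ne3,7$}
These cases are elementary, and we treat them as in \cite{MO}. The map $\omega^*$ vanishes on $\pi_4$ because $\pi_7$ is torsion free. It vanishes on $\pi_{11}$ and $\pi_{12}$ because $\Sigma^2\omega$ is divisible by $2$. On $\pi_{10}$ its image is $\bZ_2\{2[\nu_7]\circ\nu_{10}\}$ and its kernel is $2\pi_{10}$. The values for $n=1,2,4,5,6$ now follow from \eqref{two}.

The group $B_8$ is an extension of $\bZ_2$ by $\bZ_2\{q^*[\sigma'\eta_{14}]\}$. The homomorphism
\[
p_*\colon B_8\longrightarrow[\Sigma^8Q,S^7]\cong\pi_{15}(S^7)=\bZ_2^3
\]
is nonzero on $q^*[\sigma'\eta_{14}]$. So this element is not divisible by $2$, and $B_8\cong\bZ_2^2$.

\subsection{$B_3$ and $B_7$}

\begin{lemma}\label{inj}
The invariant $e$ is injective on the $2$- and $3$-components of $\pi_{10}$, and on the $2$-component of $\pi_{14}$.
\end{lemma}

\begin{proof}
The $3$-component is covered by Lemma \ref{start}. The complex class $-\lambda^2x-2x$ has Chern character $(2^3-2)\tau u'=u'$. Since $\ch$ is injective on $\widetilde K(\Sigma G)$, this class is the pull-back under $\Sigma p$ of a generator of $\widetilde K(S^8)$. Let $\beta\in\pi_{2j}$ with $j=5$ or $7$. Extend this generator over $\Sigma C_{p\beta}$ and pull it back to $\Sigma C_\beta$. The result differs from $-\lambda^2\tilde x-2\tilde x$ by a class from $\widetilde K(S^{2j+2})$. Comparing Chern characters in degree $2j+2$, we get
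\[
(2^j-2)\,e(\beta)\equiv\pm e_{\mathbb C}(p_*\beta)\pmod{\bZ}.
\]
Both $e_{\mathbb C}(\nu_7)$ and $e_{\mathbb C}(2\sigma')=e_{\mathbb C}(4\sigma)$ have order $4$. So $e([\nu_7])$ and $e([2\sigma'])$ are odd multiples of $1/8$. The first has order $8$ in $\bQ/\bZ$, and the second has order $16$ in $\bQ/2\bZ$.
\end{proof}

The element $\alpha\circ\omega$ is annihilated by $12$, so it has order $3$ by Lemmas \ref{start} and \ref{inj}. Hence $B_3\cong\pi_{10}/\langle\alpha\circ\omega\rangle\cong\bZ_{40}$.

For $n=7$, the sequence \eqref{two} is
\[
0\longrightarrow\pi_{14}=\bZ_{1680}\longrightarrow B_7\longrightarrow2\pi_{10}=\bZ_{60}\longrightarrow0 .
\]
It splits at primes greater than $3$, where $\omega$ is trivial. Since $P(5)=120$ and $P(7)=1680$, Proposition \ref{cong} reads
\[
1680b+260a=0\quad\text{in }\bQ/2\bZ .
\]

At the prime $3$, choose a $3$-primary $f\in B_7$ with nonzero restriction to $S^{10}$. Then $a$ has order $3$ by Lemma \ref{inj}, so $b$ has order $9$. The $3$-component of $B_7$ is therefore $\bZ_9$.

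At the prime $2$, choose a $2$-primary $f$ extending $2[\nu_7]$. Then $a=\pm1/4$, so $1680b=1$ in $\bQ/2\bZ$ and $b$ has order $32$. By \eqref{nat} and Lemma \ref{inj}, $e$ is injective on the $2$-component of $B_7$. Thus $f$ has order exactly $32$. The $2$-component has order $64$ and is generated by $f$ and $q^*[2\sigma']$, so its exponent is $32$. It is therefore $\bZ_{32}\oplus\bZ_2$.

\subsection{$[\Sigma\Sp(2),\Sp(2)]$}
Since $\Sigma^2\phi=0$ and $B_1\cong\pi_4$, we obtain from \eqref{top} an exact sequence
\[
0\longrightarrow\pi_{11}=\bZ_2\longrightarrow[\Sigma G,G]\longrightarrow\pi_4=\bZ_2\{i_*\eta_3\}.
\]
Conjugation by the scalar matrices $\exp(\pi\mathbf i t)$, $0\le t\le1$, is a loop at the identity of $\map_*(G,G)$. It comes from $\pi_1(\Sp(2)/\{\pm1\})=\bZ_2$. Translating it to the constant map, we obtain $f\in[\Sigma G,G]$ with $2f=0$. The loop preserves $S^3=\Sp(1)$ and acts on it by one full rotation of the $(\mathbf j,\mathbf k)$-plane. As $J\colon\pi_1(\mathrm{SO}(3))\to\pi_4(S^3)$ is an isomorphism, $f$ restricts to $i_*\eta_3$. Hence $[\Sigma G,G]\cong\bZ_2^2$. This completes the proof of Theorem \ref{main1}.

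\section{$\pi_1\map_*(G_2,G_2)$}

By \cite{M}, $\pi_k(G_2)=0$ for $k=4,5,7,10,12$, and
\[
\pi_6(G_2)=\bZ_3,\quad\pi_8(G_2)=\bZ_2\{\gamma\},\quad
\pi_9(G_2)=\bZ_2\{\gamma\circ\eta_8\}\oplus\bZ_3,\quad\pi_{15}(G_2)=\bZ_2 .
\]
Write $M^k=S^{k-1}\cup_2e^k$. The bundle $\hat p\colon G_2\to S^6$ gives the usual cell structure of $G_2$, with cells in dimensions $3,5,6,8,9,11,14$. Let $L$ be the $6$-skeleton. Then $\hat p|_L$ is the collapse onto the top cell of $L$, and
\[
L/S^3=M^6,\qquad G_2/L=Y\cup e^{14},\qquad Y=M^9\cup e^{11}.
\]

\begin{lemma}\label{collapse}
$[\Sigma G_2,G_2]\cong[\Sigma Y,G_2]\oplus\pi_{15}(G_2)$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
[\Sigma^2G_2,G_2]\to[\Sigma^2L,G_2]\to[\Sigma(G_2/L),G_2]\to[\Sigma G_2,G_2]\to[\Sigma L,G_2].
\]
The last group is zero, since $\pi_4(G_2)=0$ and $[M^7,G_2]=0$. As $\pi_5(G_2)=\pi_7(G_2)=0$, every map $\Sigma^2L\to G_2$ factors through the top cell $S^8$. It therefore extends over $\Sigma^2G_2$ by means of $\Sigma^2\hat p$. So the first arrow is onto, and the third is an isomorphism.

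The top cell of $G_2/L$ is attached by a stably trivial element of $\pi_{13}(Y)$. This group is stable because $Y$ is $7$-connected. Hence $G_2/L\simeq Y\vee S^{14}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $h\colon S^{11}\to M^{10}$ attach the top cell of $\Sigma Y$. Since $\pi_{12}(G_2)=0$, the group $[\Sigma Y,G_2]$ is the kernel of $h^*$ on $[M^{10},G_2]$. The values of $\pi_9(G_2)$ and $\pi_{10}(G_2)$ give, as in \cite{MO},
\[
[M^{10},G_2]=\bZ_2\{\gamma\circ\bar\eta\},
\]
where $\bar\eta\colon M^{10}\to S^8$ extends $\eta_8$. The identity of $M^{10}$ has order $4$ and $h$ is a suspension, so $4(\bar\eta\circ h)=0$ in $\pi_{11}(S^8)=\bZ_{24}$. Thus $\bar\eta\circ h$ is divisible by $2$. As $2\gamma=0$ and $G_2$ is a group, $\gamma\circ\bar\eta\circ h=0$. Hence $[\Sigma Y,G_2]\cong\bZ_2$, and Lemma \ref{collapse} gives the theorem.
\end{proof}

\end{document}
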